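\documentclass[11pt, twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Diff}{\op{Diff}}
\newcommand{\sig}{\op{sig}}
\newcommand{\Wh}{\op{Wh}}
\newcommand{\Sm}{\overline{TOP/O}_G}
\newcommand{\Neg}{\overline{TOP/O}{}^{\,<0}_G}

\begin{document}
\title{The Failure of Smooth Finiteness for Negatively Curved Orbifolds}
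\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Farrell--Jones \cite{FJa} and Kirby--Siebenmann \cite{KS} imply that a closed hyperbolic manifold of dimension at least $5$ shares its fundamental group with only finitely many closed negatively curved manifolds, up to diffeomorphism.
We show that the corresponding statement for orbifolds is false in every dimension $n\ge8$.
The examples are quotients of one hyperbolic manifold by infinitely many topologically conjugate actions of $\Z/p\Z$, each preserving a negatively curved metric.
We also show that Whitehead torsion obstructs such metrics, so that admitting negative curvature is not a topological property of a closed orbifold.
When $p$ is odd, $n\ge9$ and the fixed set is one dimensional, we determine exactly when some finite cover has infinitely many negatively curved equivariant smoothings.
The answer depends on the normal representations and on the order of $2$ in $(\Z/p\Z)^\times$.
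\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a closed hyperbolic manifold of dimension at least $5$ and let $Y$ be a closed negatively curved manifold with the same fundamental group.
Farrell and Jones prove that $Y$ is homeomorphic to $X$ \cite{FJa}, and that it need not be diffeomorphic to $X$ \cite{FJb}.
By \cite{KS} and \cite{KM} there are only finitely many possibilities for $Y$.
So the smooth form of Mostow rigidity survives in variable curvature up to a finite ambiguity.

Mostow's theorem also holds for lattices with torsion.
In this paper we study whether the finiteness statement does.
Throughout, $G=\Z/p\Z$ for a prime $p$, with generator $g_0$.

\begin{definition}
A \emph{hyperbolic $G$-manifold} is a closed, connected, oriented hyperbolic manifold $X$ with a nontrivial action of $G$ by orientation preserving isometries.
A \emph{$G$-smoothing} of $X$ is a smooth $G$-manifold $Y$ together with a $G$-homeomorphism $f:Y\to X$.
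As in \cite{Wa}, we write $\Sm(X)$ for the set of $G$-diffeomorphism types of such $Y$.
Let
\[
\Neg(X)\subseteq\Sm(X)
\]
consist of those $Y$ which have an invariant metric of negative sectional curvature.
\end{definition}

\begin{remark}
A closed smooth orbifold is the quotient of only finitely many connected $G$-manifolds, because its fundamental group has finitely many homomorphisms to $G$.
So an infinite subset of $\Sm(X)$ gives infinitely many diffeomorphism types of orbifolds, all homeomorphic to $X/G$ as orbifolds.
\end{remark}

The fiber $V$ of the normal bundle of a component of $X^G$ is its \emph{normal representation}.
It has even dimension $2d$ and $G$ acts freely on its unit sphere $SV$.
When $p$ is odd, we write $V=\bigoplus_{a=1}^{(p-1)/2}V_a$, where $V_a$ is a complex vector space on which $g_0$ acts by $e^{2\pi ia/p}$.
We use the same notation for eigenbundles.

\subsection{Exotic Actions and Curvature}
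Without a curvature condition, there are several known sources of infinitely many $G$-smoothings.
Browder--Petrie \cite{BP} construct semifree actions on spheres from diffeomorphisms produced by surgery and distinguish them by signature invariants.
Schultz \cite{Sc} uses a linear relation found by Ewing \cite{Ea,Eb} to change the Chern classes of the normal bundle of a fixed $2$-sphere when $2$ has odd order in $(\Z/p\Z)^\times$.
Wang \cite{Wa} extends this to a large class of fixed sets with nonzero second rational cohomology.
In \cite{Wb}, building on \cite{BrH}, Wang obtains further smoothings from Whitehead torsion.

These constructions do not come with metrics.
The warping method of \cite{FJb} produces negative curvature when $X$ contains a large embedded ball or tube, and Bustamante--Tshishiku \cite{BT} use it to find free isometric actions on exotic manifolds.
However, the radius needed by this method depends on the gluing map, so it does not handle an infinite family of gluing maps on one $X$.
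In the other direction, two-sided curvature bounds lead to finiteness theorems; see \cite{Fu}, \cite{Be} and \cite{CS}.
We are left with three questions.

\begin{question}\label{q:infinite}
Can $\Neg(X)$ be infinite?
\end{question}

\begin{question}\label{q:all}
Does every $G$-smoothing of $X$ carry an invariant negatively curved metric?
\end{question}

\begin{question}\label{q:when}
Which features of the action decide whether $\Neg(X)$ is finite?
\end{question}

\subsection{Main Results}
Our first theorem answers Question \ref{q:infinite}.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
For every $n\ge8$, there is a closed hyperbolic $n$-orbifold which is homeomorphic to infinitely many pairwise non-diffeomorphic negatively curved orbifolds.

More precisely, suppose that $p=7$ and $n\ge8$, or that $p$ and $n\ge9$ are odd, or that $p=2$ and $n\ge11$ is congruent to $3$ modulo $4$.
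Then there is an $n$-dimensional hyperbolic $G$-manifold $X$ such that $\Neg(X)$ has infinitely many elements whose underlying smooth manifold is $X$.
\end{restatable}

In particular, $X$ has infinitely many diffeomorphisms of order $p$, each an isometry of some negatively curved metric, which lie in one conjugacy class of $\op{Homeo}(X)$ and in distinct conjugacy classes of $\Diff(X)$.
We deduce Theorem \ref{thm:main} from a local condition on the action.

\begin{definition}\label{def:flexible}
Let $V$ be a $2d$-dimensional representation with $V^G=0$.
The pair $(k,V)$ is \emph{flexible} if $2d>k+1$, $2d+k\ge8$ and one of the following holds.
\begin{enumerate}
\item $p$ and $k$ are odd and $V_a=0$ for some $a$.
\item $p$ is odd and $k\equiv3$ modulo $4$.
\item $p$ is odd, $k=1$ and $2$ has odd order in $(\Z/p\Z)^\times$.
\item $p=2$ and $2d+k\equiv3$ modulo $4$.
\item $p$ is odd, $k=2$ and the numbers $\csc(2\pi a/p)$ with $V_a\ne0$ are linearly dependent over $\Q$.
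\end{enumerate}
\end{definition}

\begin{restatable}{theorem}{FlexThm}\label{thm:flexible}
For each flexible pair $(k,V)$ there is an $R>0$ with the following property.
Let $X$ be a hyperbolic $G$-manifold and let $M$ be a $k$-dimensional component of $X^G$ with normal representation $V$.
If $M$ contains a closed geodesic whose normal injectivity radius in $X$ exceeds $R$, then $\Neg(X)$ is infinite.
The last hypothesis always holds after passing to a finite equivariant cover of $X$.
\end{restatable}

The answer to Question \ref{q:all} is negative, with no assumption on injectivity radius.

\begin{restatable}{theorem}{TorsionThm}\label{thm:torsion}
Let $p\ge5$ and let $X$ be a hyperbolic $G$-manifold of odd dimension $n\ge7$.
If $X^G$ has a component of codimension at least $4$, then infinitely many elements of $\Sm(X)$ have no invariant negatively curved metric.
\end{restatable}

The smoothings in Theorem \ref{thm:torsion} are of the kind constructed in \cite{Wb}; our contribution is the curvature obstruction.
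The same obstruction gives a converse to Theorem \ref{thm:flexible} for one dimensional fixed sets, which answers Question \ref{q:when} in that case.

\begin{restatable}{theorem}{CriterionThm}\label{thm:criterion}
Let $p$ be odd and let $X$ be a hyperbolic $G$-manifold of dimension $n\ge9$ whose fixed set is a nonempty union of closed geodesics.
The following are equivalent.
\begin{enumerate}
\item $\Neg(X')$ is finite for every finite equivariant cover $X'$ of $X$.
\item The order of $2$ in $(\Z/p\Z)^\times$ is even, and every normal representation of $X$ contains every nontrivial irreducible real representation of $G$.
\end{enumerate}
\end{restatable}

\begin{example}
The relation $\csc(2\pi/7)+\csc(4\pi/7)=\csc(6\pi/7)$ shows that $(2,V)$ is flexible when $p=7$ and $V$ is the reduced regular representation.
This gives infinitely many negatively curved $8$-dimensional orbifolds in one homeomorphism class.
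They are distinguished by the Chern numbers of the normal bundle of a totally geodesic singular surface, as in \cite{Sc} and \cite{Wa}.
\end{example}

\begin{example}
Let $p=5$ and $n=9$.
By Lemma \ref{lem:arithmetic} below, any $8$-dimensional $V$ with $V^G=0$ is the normal representation of every fixed component of some $X$.
Theorem \ref{thm:torsion} shows that $\Sm(X)$ is always infinite.
If $V_1$ and $V_2$ are both nonzero, only finitely many of these smoothings are negatively curved.
If one of them is zero, a finite cover of $X$ has infinitely many negatively curved smoothings.
\end{example}

\begin{remark}
We do not settle Question \ref{q:infinite} in dimensions below $8$, and for fixed sets of dimension at least $2$ we give only sufficient conditions for $\Neg(X)$ to be infinite.
Theorem \ref{thm:torsion} uses the fixed set in an essential way and does not address the analogous question for manifolds.
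\end{remark}

\subsection{Outline}
In Section \ref{sec:tubes} we twist a tube around a closed geodesic by a loop of diffeomorphisms of the normal sphere.
We show that the radius needed for negative curvature depends only on the image of the loop, so one radius serves for all of its iterates.
In Section \ref{sec:loops} we construct loops using surgery and pseudoisotopy theory.
In Section \ref{sec:infinity} we associate to a smoothing a cobordism from the normal sphere bundle of the fixed set to a boundary at infinity, and we prove Theorem \ref{thm:torsion}.
This cobordism is used in Section \ref{sec:families} to distinguish the twisted smoothings and to prove Theorems \ref{thm:flexible} and \ref{thm:main}.
Section \ref{sec:finite} contains the proof of Theorem \ref{thm:criterion}.

\section{Twisted Tubes}\label{sec:tubes}
Let $W$ be an orthogonal $G$-representation of dimension $n-1\ge3$.
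Write $r$ for the norm on $W$, $B_R$ for the closed ball of radius $R$ and $\sigma$ for the round metric on $SW$.
Then $h=dr^2+\sinh^2r\,\sigma$ is the hyperbolic metric on $W$.
Suppose $\gamma\subseteq X^G$ is a closed geodesic of length $\ell$ whose normal space in $X$ is $W$ and whose normal injectivity radius exceeds $R>2$.
Its tube of radius $R$ is
\[
\left([0,\ell]\times B_R\right)\big/\,(\ell,w)\sim(0,Aw),\qquad\text{with metric }\cosh^2r\,dt^2+h,
\]
for some equivariant orthogonal map $A$.

By a \emph{loop} we mean a smooth path $\alpha_s$, $s\in[0,1]$, of diffeomorphisms which is the identity for $s$ near $0$ and $1$.
Fix a smooth nondecreasing function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.
A loop $\alpha$ in the group $\Diff^G(SW)$ of equivariant diffeomorphisms defines an equivariant diffeomorphism of $W$,
\[
\varphi_\alpha(rv)=r\,\alpha_{\chi(r)}(v)\qquad(v\in SW),
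\]
which preserves $r$ and is supported in $\{1\le r\le2\}$.

\begin{definition}
The smooth $G$-manifold $X_\alpha$ is obtained from $X$ by replacing the identification in the tube with $(\ell,w)\sim(0,A\varphi_\alpha(w))$.
\end{definition}

The Alexander isotopy $(t,w)\mapsto\left(t,\frac t\ell\varphi_\alpha\left(\frac\ell tw\right)\right)$, taken to be the identity at $t=0$ and outside the tube, defines a $G$-smoothing $f_\alpha:X_\alpha\to X$.
The goal of this section is the following result.

\begin{prop}\label{prop:warping}
Let $\mc K\subseteq\Diff^G(SW)$ be compact in the $C^\infty$-topology.
There is an $R$, depending only on $\mc K$, such that if the normal injectivity radius of $\gamma$ exceeds $R$, then $X_\alpha$ has an invariant negatively curved metric for every loop $\alpha$ in $\mc K$.
\end{prop}

\subsection{Thin Fibers}
Consider a metric $f^2dt^2+k_t$ on $J\times B$, where $J$ is an interval, $k_t$ is a path of metrics on $B$ and $f$ is a positive function on $B$.
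The slices have unit normal $N=f^{-1}\partial_t$ and shape operator $S=\frac1{2f}k_t^{-1}\dot k_t$.
For orthonormal $u,v$ tangent to a slice, the Gauss, Codazzi and Riccati equations read
\begin{align}
K(u,v)&=K_{k_t}(u,v)-\langle Su,u\rangle\langle Sv,v\rangle+\langle Su,v\rangle^2,\label{eq:gauss}\\
|\op{Rm}(u,v,v,N)|&=\left|\langle(\nabla_uS)v-(\nabla_vS)u,v\rangle\right|,\label{eq:codazzi}\\
K(N,v)&=-f^{-1}\op{Hess}_{k_t}f(v,v)-\langle(f^{-1}\dot S+S^2)v,v\rangle.\label{eq:riccati}
\end{align}
Every tangent plane is spanned by $v$ and $xu+yN$ for such a pair $u,v$ and some $x^2+y^2=1$.
Its curvature is
\begin{equation}\label{eq:plane}
x^2K(u,v)+2xy\op{Rm}(u,v,v,N)+y^2K(N,v).
\end{equation}

The next lemma places no restriction on the speed of the path $h_t$.
It combines warping by a convex function \cite{BO} with shrinking the fibers, in the spirit of Anderson's metrics on vector bundles \cite{An}.

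\begin{lemma}\label{lem:thin}
Let $h_t$, $t\in[0,\ell]$, be a smooth path of negatively curved metrics on a compact ball $B$.
Suppose $F\ge0$ is a function on $B$ whose Hessian is positive definite for every $h_t$.
Then
\[
(1+\ep F)^2dt^2+\ep^2h_t
\]
is negatively curved for all sufficiently small $\ep>0$.
\end{lemma}
\begin{proof}
Here $S=\frac1{2(1+\ep F)}h_t^{-1}\dot h_t$, so $S$ and $\dot S$ are bounded as $\ep\to0$.
Scaling does not change the connection of a slice, and unit vectors have $h_t$-length $\ep^{-1}$.
By compactness and (\ref{eq:gauss})--(\ref{eq:riccati}), there are $c,C>0$ such that, for small $\ep$,
\[
K(u,v)\le-c\ep^{-2},\qquad|\op{Rm}(u,v,v,N)|\le C\ep^{-1},\qquad K(N,v)\le-c\ep^{-1}.
\]
The quadratic form (\ref{eq:plane}) is negative definite once $C^2\ep^{-2}<c^2\ep^{-3}$.
\end{proof}

\subsection{Construction of the Metric}
The fibers come from the warping method of \cite{FJb}.

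\begin{lemma}\label{lem:fibers}
Given $\mc K$, there is a $b>3$ such that every loop $\alpha$ in $\mc K$ determines a smooth path $h_s$ of invariant metrics on $W$ with the following properties.
\begin{enumerate}
\item $h_0=h$, $h_1=\varphi_\alpha^*h$ and $h_s=h$ on $\{r\ge b-1\}$.
\item Each $h_s$ is negatively curved and $\cosh r$ has positive definite $h_s$-Hessian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a>2$.
On $\{r\le a\}$, let $h_s$ be the pullback of $h$ by the diffeomorphism $rv\mapsto r\alpha_{s\chi(r)}(v)$.
This diffeomorphism preserves $r$, so the second property holds on this set.
On $\{r\ge2\}$, put
\[
h_s=dr^2+\sinh^2r\left((1-\chi(r/a))\,\alpha_s^*\sigma+\chi(r/a)\,\sigma\right).
\]
The two definitions agree on the overlap, and the first property holds with $b=2a+1$.

The metrics in parentheses lie in a compact family determined by $\mc K$.
On $\{r\ge a\}$, the shape operator of the level sets of $r$ is therefore $\coth r\cdot\op{id}+O(1/a)$.
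Its radial and covariant derivatives and the intrinsic curvature of the level sets are $O(1/a)$.
The constants depend only on $\mc K$.
Applying (\ref{eq:gauss})--(\ref{eq:plane}) with $f=1$ and with $r$ in place of $t$ shows that the curvature of $h_s$ is $-1+O(1/a)$.
Moreover,
\[
\op{Hess}\cosh r=\cosh r\,dr^2+\sinh r\,\langle S\,\cdot\,,\,\cdot\,\rangle.
\]
So the second property holds when $a$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:warping}]
Take $b$ from Lemma \ref{lem:fibers} and set $R=b+1$.
Reparametrize the path $h_s$ by $t\in[0,\ell]$ so that it is constant near the endpoints.
By Lemma \ref{lem:thin}, for small $\ep$ the metric
\[
(1+\ep\cosh r)^2dt^2+\ep^2h_t
\]
on $[0,\ell]\times B_b$ is negatively curved.
It descends to the part $\{r\le b\}$ of the twisted tube.
Only $\ep$ depends on $\alpha$ and $\ell$.

It remains to join this metric to the hyperbolic metric across $\{b\le r\le R\}$.
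We use convex interpolation, as in the $2\pi$-theorem of Gromov and Thurston (see \cite{BlH}).
Both metrics have the form
\[
f(x)^2dt^2+dx^2+q(x)^2\sigma
\]
near the boundary, where $x$ is radial arclength.
The sectional curvatures of such a metric are convex combinations of
\[
-\frac{f''}f,\qquad-\frac{q''}q,\qquad-\frac{f'q'}{fq},\qquad\frac{1-(q')^2}{q^2}.
\]
Parametrize the intermediate region by $x\in[0,1]$.
We are given germs of $f$ and $q$ at the endpoints, with positive second derivatives and with the following values.
\[
\begin{array}{c|cccc}
&f&f'&q&q'\\\hline
x=0&1+\ep\cosh b&\sinh b&\ep\sinh b&\cosh b\\
x=1&\cosh R&\sinh R&\sinh R&\cosh R
\end{array}
\]
Two such germs extend to a function $y$ on $[0,1]$ with $y''>0$ whenever $y'(0)<y(1)-y(0)<y'(1)$.
For small $\ep$ these inequalities hold for both $f$ and $q$, because
\[
\sinh b<\cosh R-1<\sinh R\qquad\text{and}\qquad\cosh b<\sinh R<\cosh R.
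\]
The extensions satisfy $f'>0$ and $q'>1$, so all four curvatures are negative.
The resulting metric is invariant under $G$ and is compatible with the identification by $A$.
\end{proof}

\section{Loops of Diffeomorphisms}\label{sec:loops}
In this section $V$ is a representation of dimension $2d\ge6$ with $V^G=0$, and $L=SV/G$.
A subscript $\partial$ indicates maps which are the identity near the boundary, and $\tilde\pi_0\Diff$ denotes a group of pseudoisotopy classes of diffeomorphisms.

\subsection{Pseudoisotopies}
Let $P=SV\times D^i$.
The \emph{trace} of a loop $\alpha$ in $\Diff^G_\partial(P)$ is the diffeomorphism $(z,s)\mapsto(\alpha_s(z),s)$ of $P\times I$.
The space of equivariant pseudoisotopies of $P$ is the pseudoisotopy space $\mc P(P/G)$.
Restricting a pseudoisotopy to its free end gives a fibration and an exact sequence
\begin{equation}\label{eq:pseudo}
\pi_1\mc P(P/G)\to\pi_1\Diff^G_\partial(P)\xrightarrow{\text{trace}}\pi_0\Diff^G_\partial(P\times I)\to\pi_0\mc P(P/G).
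\end{equation}

\begin{lemma}\label{lem:HW}
If $\dim P\ge6$, then $\pi_0\mc P(P/G)$ is finite.
\end{lemma}
\begin{proof}
For a compact connected manifold $Q$ of dimension at least $6$, Hatcher--Wagoner \cite{HW} and Igusa \cite{Ig} give a homomorphism $\pi_0\mc P(Q)\to\Wh_2(\pi_1Q)$ whose kernel is a quotient of $(\Z/2\Z\oplus\pi_2Q)[\pi_1Q]$.
In our case $\pi_1Q=G$ and $\pi_2Q=0$.
The group $\Wh_2(G)$ is a quotient of $K_2(\Z[G])$, which is finite \cite{Ku}.
\end{proof}

\subsection{Surgery and the $\rho$-Invariant}
Let $\mc F$ be the set of functions $G\setminus\{1\}\to\C$, regarded as a vector space over $\Q$.
A closed oriented odd dimensional manifold $Q$ with a free orientation preserving $G$-action has an invariant $\rho(Q)\in\mc F$ \cite[Section 7]{AS}.
If $Q$ bounds a smooth $G$-manifold $Z$, then $\rho(Q)(g)$ is $\op{sign}(g,Z)$ minus the fixed point term of the $G$-signature formula.
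It is invariant under orientation preserving $G$-homeomorphisms \cite[Chapter 14B]{Wall}.

We use the following facts from \cite[Chapter 13A]{Wall}.
The groups $L^s_*(G)$ and $L^h_*(G)$ are finitely generated, and they are finite in odd degrees.
The multisignature defines a homomorphism $\sig:L^s_{2j}(G)\to\mc F$ whose kernel contains $L_{2j}(1)$ with finite index.
Its image has rank $\frac{p-1}2$ when $p$ is odd and rank $1$ when $p=2$ and $j$ is even.

A \emph{box} in an $n$-dimensional $G$-manifold, where $n=2d+k$, is an equivariantly embedded copy of $SV\times D^k\times I$.
Given $\psi\in\Diff^G_\partial(SV\times D^k)$, we \emph{reglue the box by $\psi$} by cutting along its middle slice and identifying the two sides by $\psi$.
The following construction goes back to \cite{BP}.

\begin{prop}\label{prop:surgery}
Let $k$ be odd and let $x\in L^s_{n+1}(G)$.
After replacing $x$ by a positive multiple, there is a $\psi\in\Diff^G_\partial(SV\times D^k)$ with the following property.
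If $Q'$ is obtained from a closed oriented free $G$-manifold $Q$ by regluing a box by $\psi^m$, then
\[
\rho(Q')=\rho(Q)\pm m\sig(x),
\]
where the sign depends only on the orientation of the box, and there is a homotopy equivalence $Q'\to Q$ preserving stable tangent bundles.
If $n\ge9$, we may take $\psi$ to be the trace of a loop in $\Diff^G_\partial(SV\times D^{k-1})$.
\end{prop}
\begin{proof}
Write $\mc S_\partial$ for the smooth simple structure group relative to the boundary.
Wall realization and the $s$-cobordism theorem give homomorphisms
\begin{equation}\label{eq:wall}
L^s_{n+1}(G)\to\mc S_\partial(L\times D^k\times I)\to\tilde\pi_0\Diff_\partial(L\times D^k).
\end{equation}
The second map identifies the domain of a structure, relative to its boundary, with $L\times D^k\times I$ cut and reglued by a diffeomorphism.
After multiplying $x$ by $p$, this diffeomorphism lifts to an element $\psi$ of $\Diff^G_\partial(SV\times D^k)$.

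Thus $Q'/G$ is normally cobordant to $Q/G$, by a cobordism which is a product away from the box and has surgery obstruction $mx$ over the box.
This gives the homotopy equivalence.
The $G$-signature of the covering cobordism is $\pm m\sig(x)$, which gives the formula for $\rho$.
If $n\ge9$, then (\ref{eq:pseudo}) and Lemma \ref{lem:HW} show that a power of $\psi$ is isotopic to a trace.
\end{proof}

For $k=1$ we need to know that this construction accounts for everything, up to finite groups.
Let $\mc D=\pi_0\Diff^G_\partial(SV\times I)$, an abelian group.
An element $\psi\in\mc D$ induces a diffeomorphism of $SV\times S^1$, and we write $\rho(\psi)$ for the $\rho$-invariant of its mapping torus.

\begin{prop}\label{prop:lens}
Let $p$ be odd.
\begin{enumerate}
\item The map $\rho:\mc D\to\mc F$ is a homomorphism with finite kernel, and $\mc D$ is finitely generated of rank $\frac{p-1}2$.
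\item The image of $\mc D$ in $\tilde\pi_0\Diff^G(SV\times S^1)$ has finite index.
\end{enumerate}
\end{prop}
\begin{proof}
The mapping tori of $\psi$, $\psi'$ and $\psi\psi'$ together bound an $(SV\times S^1)$-bundle over a pair of pants.
This bundle has dimension $2d+2$ and no homology in degree $d+1$, since $2<d+1<2d-1$.
So $\rho$ is additive.

Let $Q$ be $L\times I$ or $L\times S^1$.
There is an exact sequence
\[
\mc S_\partial(Q\times I)\to\tilde\pi_0\Diff_\partial(Q)\to\pi_0\op{hAut}_\partial(Q).
\]
Obstruction theory shows that $\pi_0\op{hAut}(L)$ and $\pi_1\op{hAut}(L)$ are finite, so the last group is finite in both cases.
Rationally, the normal invariants of $Q\times I$ are $\bigoplus_iH^{4i}(Q\times I,\partial;\Q)$.
This vanishes for $Q=L\times I$.
For $Q=L\times S^1$ the only possible contribution is in degree $2d$, and it is detected by the signature obstruction along $L\times I$.
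So in both cases the image of $L^s_{2d+2}(\pi_1Q)$ has finite index in $\tilde\pi_0\Diff_\partial(Q)$.
By \cite{Sh},
\[
L^s_{2d+2}(G\times\Z)\cong L^s_{2d+2}(G)\oplus L^h_{2d+1}(G),
\]
and the second summand is finite.
Hence the image of $L^s_{2d+2}(G)$ has finite index in both cases.
Passing between $Q$ and its $G$-cover changes these mapping class groups only by finite kernels and finite index.
This proves the second part.

The subgroup $L_{2d+2}(1)$ acts by connected sum with homotopy spheres, so its image under (\ref{eq:wall}) is finite.
Thus $\tilde\pi_0\Diff_\partial(L\times I)$ is finitely generated of rank at most $\frac{p-1}2$.
The map from $\mc D$ to this group has finite kernel by Lemma \ref{lem:HW}.
On the other hand, $\rho(\mc D)$ has rank at least $\frac{p-1}2$, by Proposition \ref{prop:surgery} applied to $SV\times S^1\times S^1$.
The first part follows.
\end{proof}

\subsection{Linear Mapping Tori}
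Some loops extend linearly over the normal disk and do not change the smooth structure.
To rule these out, we compute $\rho$ for the sphere bundle $SE$ of a vector bundle over a mapping torus.

\begin{lemma}\label{lem:linear}
Let $k=2j-1$ with $2d>k+1$.
Let $B$ be the mapping torus of a diffeomorphism of a closed connected $k$-manifold $M$, and let $E\to B$ be a $G$-vector bundle with fiber $V$ and oriented total space.
If $p=2$, then $\rho(SE)=0$.

Suppose that $p$ is odd and that the rational Pontryagin classes of $M$ and the rational Chern classes of each $E_a|_M$ vanish.
Put $y_a=\langle\op{ch}_j(E_a),[B]\rangle\in\Q$.
\begin{enumerate}
\item We have $\rho(SE)=\sum_ay_a\Psi_a$, where $\Psi_a\in\mc F$ depends only on $a$, $k$ and $V$.
\item If $k=1$, then $\Psi_a(g_0^u)=c_u\csc(2\pi ua/p)$, where $c_u\ne0$ is independent of $a$.
\item If $j$ is even and the rational Pontryagin classes of $SE$ vanish, then $\sum_ay_a=0$.
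\end{enumerate}
\end{lemma}
\begin{proof}
The disk bundle of $E$ has no homology in its middle degree $d+j>2j$.
So $-\rho(SE)$ is the fixed point term of \cite[Section 6]{AS}.
When $p=2$, the class to be integrated over $B$ is a multiple of the Euler class of $E$, which vanishes because $2d>\dim B$.

When $p$ is odd, $B$ is oriented and the fixed point term at $g_0^u$ is a nonzero constant times
\[
\Big\langle\mc L(B)\prod_a\prod_z\coth\frac{z+i\theta_a}2,\ [B]\Big\rangle,\qquad\theta_a=\frac{2\pi ua}p.
\]
Here $z$ runs over the Chern roots of $E_a$ and $\mc L(B)$ is the Hirzebruch class, rescaled by powers of $2$.
All positive degree characteristic classes of $TB$ and $E_a$ restrict to zero on $M$.
They therefore come from the suspension $B/M$, and the product of any two of them is zero.
So the expression is a linear combination of the $y_a$ and the signature of $B$, with universal coefficients.
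The signature of a mapping torus vanishes, which proves the first part.
The second part follows from
\[
\coth\frac{z+i\theta}2=\coth\frac{i\theta}2\,\left(1+iz\csc\theta+O(z^2)\right).
\]

If $j$ is even, the vanishing of products and of the signature implies $p_{j/2}(B)=0$.
So $p_{j/2}(TB\oplus E)$ is a nonzero multiple of $\sum_a\op{ch}_j(E_a)$.
The map $H^{2j}(B;\Q)\to H^{2j}(SE;\Q)$ is injective since $j<d$, and the third part follows.
\end{proof}

The linear relations among the cosecants are governed by a theorem of Ewing \cite{Ea,Eb}; see also \cite[Section 2]{Wa}.

\begin{lemma}[Ewing]\label{lem:ewing}
For an odd prime $p$, the numbers $\csc(2\pi a/p)$, $1\le a\le\frac{p-1}2$, are linearly independent over $\Q$ if and only if $2$ has even order in $(\Z/p\Z)^\times$.
\end{lemma}

Since $\csc(2\pi a/p)=2i/(\zeta^a-\zeta^{-a})$ with $\zeta=e^{2\pi i/p}$, Galois conjugation shows that a rational relation among these numbers remains true when each $a$ is replaced by $ua$.
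So, for $k=1$, the functions $\Psi_a$ satisfy exactly the same rational relations as the numbers $\csc(2\pi a/p)$.

A \emph{linear loop} is a loop $\lambda$ in $\prod_aU(V_a)$.
If its determinants have winding numbers $m_a$, then Lemma \ref{lem:linear}, with $B$ a torus, gives
\begin{equation}\label{eq:linear}
\rho(\op{trace}\lambda)=\pm\sum_am_a\Psi_a.
\end{equation}

\section{The Cobordism at Infinity}\label{sec:infinity}
Farrell--Ontaneda \cite{FOb} distinguish negatively curved metrics by comparing the normal sphere bundle of a geodesic with the sphere at infinity.
We use a version of this comparison which is defined for every $G$-smoothing, whether or not it is negatively curved.

\subsection{Definition and Invariance}
Write $X=\Hy^n/\pi$ with $n\ge3$, and let $\Gamma$ be the group of all lifts of elements of $G$ to $\Hy^n$.
Let $M$ be a positive dimensional component of $X^G$ with normal bundle $\nu$.
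Choose a component $\widetilde M\subseteq\Hy^n$ of its preimage and let $H\subseteq\pi$ be its stabilizer.
The pointwise stabilizer of $\widetilde M$ in $\Gamma$ is a copy of $G$ which commutes with $H$.
Put
\[
\overline X_M=\left(\overline{\Hy}{}^n\setminus\partial\widetilde M\right)/H,
\]
where $\overline{\Hy}{}^n$ is the visual compactification.
The normal exponential map identifies this compact $G$-manifold with the disk bundle of $\nu$.

\begin{definition}
Let $f:Y\to X$ be a $G$-smoothing.
Let $\nu_Y$ be the normal bundle of $f^{-1}(M)$ and let $N$ be a closed invariant tubular neighborhood of $f^{-1}(M)$.
Lift $f(N)$ to a neighborhood of $M$ in $\overline X_M$ and define
\[
C(f)=\overline X_M\setminus\op{int}f(N).
\]
This is a compact topological manifold with a free $G$-action.
Its \emph{inner boundary} is $S\nu_Y$ and its \emph{outer boundary} is $S\nu$.

Two smoothings $f:Y\to X$ and $f':Y'\to X$ are \emph{equivalent} if there is a $G$-diffeomorphism $\Phi:Y\to Y'$ such that $f'\Phi f^{-1}$ has a lift to $\Hy^n$ which commutes with $\Gamma$.
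\end{definition}

\begin{lemma}\label{lem:equivalence}
\leavevmode
\begin{enumerate}
\item Each element of $\Sm(X)$ is represented by only finitely many equivalence classes of smoothings.
\item If $f$ and $f'$ are equivalent, there is a $G$-homeomorphism $C(f)\to C(f')$ which is the identity on the outer boundary and is induced by an isomorphism of $G$-vector bundles $\nu_Y\to\nu_{Y'}$, covering a diffeomorphism, on the inner boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $f_i:Y_i\to X$ are smoothings and $\Phi_i:Y_0\to Y_i$ are $G$-diffeomorphisms.
A lift of $f_i\Phi_if_0^{-1}$ normalizes $\Gamma$ and determines an element of $\op{Out}(\Gamma)$.
This group is finite by Mostow rigidity.
If $i$ and $j$ give the same element, then $g\Phi_j\Phi_i^{-1}$ is an equivalence from $f_i$ to $f_j$ for some $g\in G$.
This proves the first part.

For the second, uniqueness of tubular neighborhoods lets us isotope $\Phi$ equivariantly so that it maps $N$ to $N'$ linearly.
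The lift of $f'\Phi f^{-1}$ still commutes with $\Gamma$.
It preserves $\widetilde M$ and, since $\Gamma$ is cocompact, it moves points a bounded distance.
So it extends by the identity at infinity and descends to the required homeomorphism.
\end{proof}

\begin{prop}\label{prop:product}
If $Y$ has an invariant negatively curved metric, then $C(f)$ is $G$-homeomorphic to $S\nu_Y\times I$.
\end{prop}
\begin{proof}
The lift $\tilde f:\widetilde Y\to\Hy^n$ is a $\Gamma$-equivariant homeomorphism and a quasi-isometry.
It therefore extends to a homeomorphism of visual compactifications \cite[Chapter III.H.3]{BH}.
The set $\widetilde M_Y=\tilde f^{-1}(\widetilde M)$ is the fixed set of a group of isometries, so it is complete and totally geodesic.
Its normal exponential map is a diffeomorphism onto $\widetilde Y$.
This map extends continuously to the fiberwise radial compactification of the normal bundle, by sending each normal ray to its endpoint.

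The distance from a normal ray to $\widetilde M_Y$ is unbounded, so its endpoint is not in $\partial\widetilde M_Y$.
We claim that distinct normal rays have distinct endpoints.
This is clear if they start at the same point.
Otherwise the distance between them is a convex function of time with derivative zero at time zero.
If it were bounded it would be constant, and the rays would bound a flat strip.

Dividing by $H$ gives a continuous equivariant injection from the compactified bundle $\nu_Y$ to $\overline X_M$.
Its domain is compact and its image is dense, so it is a homeomorphism.
Taking $N$ to be a thin metric tube completes the proof.
\end{proof}

\subsection{The Torsion Obstruction}

\TorsionThm*

\begin{proof}
Let $M$ be such a component, with dimension $k$ and normal representation $V$, and let $L=SV/G$.
The group $\Wh(G)$ is free abelian of rank $\frac{p-3}2>0$ and its standard involution is trivial \cite[Section 6]{Mi}.
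For $u\in\Wh(G)$, take a smooth $h$-cobordism on $L\times D^k$, relative to the boundary, with torsion $u$.
Let $U$ be its double along the other end.
Both ends of $U$ are $L\times D^k$.
Since $\dim(L\times D^k)=n-1$ is even, the duality formula \cite[Section 10]{Mi} shows that $U$ has torsion $u+\bar u=2u$.

Choose coordinates $(y,v)\in\R^k\times V$ in a tubular neighborhood of $M$ and consider the cone
\[
\{|y|\le|v|,\ 0<|v|\le2\}\cong SV\times D^k\times(0,2].
\]
Define $Y_u$ by replacing the block $SV\times D^k\times[1,2]$ with the universal cover of $U$.
Because $h$-cobordisms are invertible, the usual infinite repetition argument gives a homeomorphism
\[
U\cup\left(L\times D^k\times(0,1]\right)\cong L\times D^k\times(0,2]
\]
which is the identity on the boundary.
Its lift extends over the cone point, and by the identity outside the cone, to a $G$-smoothing $f_u:Y_u\to X$.

The quotient $C(f_u)/G$ is obtained from $(S\nu/G)\times I$ by replacing a block $L\times D^k\times I$ with $U$.
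So it is an $h$-cobordism whose torsion is the image of $2u$ in $\Wh(\pi_1(S\nu/G))$.
The covering $S\nu\to S\nu/G$ defines a retraction $\pi_1(S\nu/G)\to G$, so these images are distinct for distinct $u$.
Whitehead torsion is a topological invariant \cite{Ch}.
Hence Proposition \ref{prop:product} shows that $Y_u$ has no invariant negatively curved metric when $u\ne0$, and Lemma \ref{lem:equivalence} shows that the $Y_u$ represent infinitely many elements of $\Sm(X)$.
\end{proof}

\section{Infinite Families}\label{sec:families}

\subsection{Hyperbolic $G$-Manifolds}
We first record two standard constructions.

\begin{lemma}\label{lem:arithmetic}
Let $k\ge1$ and let $V\ne0$ be an even dimensional representation with $V^G=0$.
There is a hyperbolic $G$-manifold with nonempty fixed set, all of whose components have dimension $k$ and normal representation $V$.
\end{lemma}
\begin{proof}
Let $\mc O$ be the ring of integers of the totally real field $\Q(\sqrt2,\cos(2\pi/p))$.
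For odd $p$ and $c_a=2\cos(2\pi a/p)$, the map $(x,y)\mapsto(-y,x+c_ay)$ is a rotation through $2\pi a/p$ for the totally positive form $x^2+c_axy+y^2$.
For $p=2$, use $-1$ and $x^2+y^2$.
Taking sums, we realize $V$ over $\mc O$ with an invariant totally positive form $q_V$.

Choose $\theta\in\mc O$ which is positive under the given real embedding and negative under the others.
Let $q=q_V+x_1^2+\cdots+x_k^2-\theta x_0^2$.
The $\mc O$-points of $SO_0(q)$ form a cocompact lattice \cite{BHC} containing $G$.
Its principal congruence subgroup $\pi$ of large prime level $l\ne p$ is normal and torsion free, so $\Hy^n/\pi$ is a hyperbolic $G$-manifold.
A lift of $g_0$ which has a fixed point has order $p$ and is congruent to $g_0$ modulo $l$.
The $p$-th roots of unity are distinct in characteristic $l$, so this lift has the same eigenvalues as $g_0$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $M$ be a positive dimensional component of $X^G$ and let $R>0$.
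There is a finite equivariant cover of $X$ in which a fixed component over $M$ contains a closed geodesic of normal injectivity radius greater than $R$.
\end{lemma}
\begin{proof}
Choose a line $\tilde\gamma\subseteq\widetilde M$ covering a closed geodesic.
Its stabilizer $Z\cong\Z$ in $\pi$ is a maximal abelian subgroup of a residually finite group, so it is an intersection of finite index subgroups \cite{Lo}.
The elements $\delta\in\pi\setminus Z$ with $d(\tilde\gamma,\delta\tilde\gamma)\le2R$ form finitely many double cosets of $Z$.
So there is a finite index subgroup of $\pi$ which contains $Z$ and none of these elements.
The copy of $G$ fixing $\widetilde M$ commutes with $Z$, and the intersection of the $G$-conjugates of this subgroup defines the desired cover.
\end{proof}

\subsection{Distinguishing the Iterates}

\FlexThm*

\begin{proof}
The last statement is Lemma \ref{lem:cover}.
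The normal space of a geodesic in $M$ is $W=\R^{k-1}\oplus V$.
We will choose a loop $\alpha$ in $\Diff^G(SW)$ which depends only on $(k,V)$.
Its $m$-fold concatenation $\alpha^m$ has the same image as $\alpha$.
So Proposition \ref{prop:warping} gives one $R$ for which all of the manifolds $X_m:=X_{\alpha^m}$, $m\ge1$, have invariant negatively curved metrics.
It remains to choose $\alpha$ so that each $G$-diffeomorphism type occurs only finitely often among the $X_m$.

\emph{The case where $k$ is odd.}
Define a subspace $\Lambda\subseteq\mc F$ according to the case of Definition \ref{def:flexible}.
In cases (1) and (3), it is the $\Q$-span of the $\Psi_a$ with $V_a\ne0$.
In case (2), it consists of the sums $\sum y_a\Psi_a$ with $y_a\in\Q$ and $\sum y_a=0$.
In case (4), it is zero.
In every case $\dim\Lambda$ is less than the rank of $\sig(L^s_{n+1}(G))$; in case (3) this is Lemma \ref{lem:ewing}.
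So we may choose $x\in L^s_{n+1}(G)$ with $\sig(x)\notin\Lambda$.

Replace $x$ by a multiple and let $\alpha$ be the loop of Proposition \ref{prop:surgery}.
The complement of an open tubular neighborhood of $(SW)^G$ in $SW$ is $SV\times D^{k-1}$, so $\alpha$ extends by the identity to $SW$.
Then $\varphi_{\alpha^m}$ is the identity near $W^G$, and on $SV\times D^{k-1}\times[1,2]$ it is isotopic to the $m$-th power of the trace $\psi$ of $\alpha$.
Thus a neighborhood of $M$ is unchanged in $X_m$.
The tube lifts to $\overline X_M$ and $f_{\alpha^m}$ is the identity outside the tube.
It follows that $C_m:=C(f_{\alpha^m})$ is homeomorphic, relative to its boundary, to $S\nu\times I$ with a box reglued by $\psi^m$.

Suppose $f_{\alpha^m}$ and $f_{\alpha^{m'}}$ are equivalent.
By Lemma \ref{lem:equivalence} there is a $G$-homeomorphism $C_m\to C_{m'}$ which is the identity on the outer boundary and is a bundle automorphism $\lambda$ of $\nu$ on the inner boundary.
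In particular it preserves orientation.
Form a closed manifold $Q'$ by identifying the two ends of $C_{m'}$ by the identity, and form $Q$ by identifying the two ends of $C_m$ by $\lambda$.
Then $Q$ and $Q'$ are $G$-homeomorphic as oriented manifolds.

Let $E$ be the mapping torus of $\lambda$.
The manifolds $Q$ and $Q'$ are obtained by regluing a box in $SE$ and in $S\nu\times S^1$ respectively.
Since $\rho(S\nu\times S^1)=0$, Proposition \ref{prop:surgery} gives
\[
\rho(SE)=\pm(m'-m)\sig(x).
\]
The manifold $M$ has constant curvature and $\nu$ is flat with parallel eigenbundles, so Lemma \ref{lem:linear} applies to $E$.
It shows that $\rho(SE)\in\Lambda$ in cases (1), (3) and (4).
In case (2), note that $S\nu\times S^1$ has trivial rational Pontryagin classes.
By Proposition \ref{prop:surgery} and Novikov's theorem \cite{No}, so do $Q'$, $Q$ and $SE$.
Hence $\rho(SE)\in\Lambda$ in this case as well.

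As $\sig(x)\notin\Lambda$, we conclude that $m=m'$.
The first part of Lemma \ref{lem:equivalence} now finishes this case.

\emph{The case $k=2$.}
Choose integers $m_a$, not all zero, with $m_a=0$ when $V_a=0$ and with $\sum m_a\csc(2\pi a/p)=0$.
Let $\lambda$ be a linear loop with these winding numbers.
By (\ref{eq:linear}) and Proposition \ref{prop:lens}, its trace has finite order in $\mc D$.
After multiplying the $m_a$ by a positive integer, we may assume that the trace is trivial.
By (\ref{eq:pseudo}), there is then a loop of equivariant diffeomorphisms of $SV\times I$ which is the identity near $SV\times\{0\}$ and is $\lambda_s\times\op{id}$ near $SV\times\{1\}$.

Regard $SV\times I$ as the complement of two polar caps in $SW=S(\R\oplus V)$.
Extending by the identity over the southern cap and by $\lambda_s$ over the northern cap gives a loop $\alpha$ in $\Diff^G(SW)$.
The diffeomorphism $\varphi_{\alpha^m}$ fixes the line $W^G$ pointwise.
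Its normal derivative is the identity on the negative half of this line and traverses $\lambda^m$ on the positive half.
So the fixed surface $M$ is unchanged in $X_m$, and its normal bundle is obtained from the flat bundle $\nu$ by clutching with $\lambda^m$ along an arc.
The eigenbundles have Chern numbers $\pm m\,m_a$.
A closed $G$-manifold has only finitely many fixed surfaces, so it is $G$-diffeomorphic to only finitely many of the $X_m$.
\end{proof}

\MainThm*

\begin{proof}
Choose a flexible pair with $2d+k=n$ as follows.
If $p$ and $n$ are odd, take $k=3$.
If $p=2$, take $k=1$.
If $p=7$ and $n$ is even, take $k=2$ and let $V_1$, $V_2$ and $V_3$ be nonzero.
Lemmas \ref{lem:arithmetic} and \ref{lem:cover} give an $X$ to which Theorem \ref{thm:flexible} applies.
Its proof shows that any infinite set of values of $m$ gives infinitely many $G$-diffeomorphism types $X_m$.

The group $\pi_0\Diff_\partial(D^{n-1})$ is finite by \cite{Ce} and \cite{KM}.
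If $m$ is a multiple of its order, then $\varphi_{\alpha^m}$ is non-equivariantly isotopic to the identity with support in $B_3$, so $X_m$ is diffeomorphic to $X$.
The quotients $X_m/G$ give the statement about orbifolds.
\end{proof}

\begin{remark}
The curvature of the examples with $k=2$ cannot be uniformly pinched.
Suppose an invariant metric satisfies $-\kappa\le K\le-1$.
A fixed surface $M$ is totally geodesic, so its area is at most $2\pi|\chi(M)|$.
Berger's inequality bounds the components of its normal curvature by $\frac23(\kappa-1)$, so
\[
\left|\langle c_1(\nu_a),[M]\rangle\right|\le\tfrac23(\kappa-1)\,|\chi(M)|\,\dim_\C V_a.
\]
On $X_m$, the constant $\kappa$ must therefore grow at least linearly in $m$.
\end{remark}

\section{One Dimensional Fixed Sets}\label{sec:finite}
We finish by showing that Proposition \ref{prop:product} restores finiteness when the linear loops have full rank in $\mc D$.

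\CriterionThm*

\begin{proof}
If the second condition fails, then $(1,V)$ is flexible for some normal representation $V$, and the first condition fails by Theorem \ref{thm:flexible}.

Suppose the second condition holds.
It passes to equivariant covers, and the following argument allows the fixed set to be empty, so it suffices to treat $X$ itself.
Let $f:Y\to X$ be a smoothing with an invariant negatively curved metric.
We show that there are finitely many possibilities for the exterior of $Y^G$, for a neighborhood of $Y^G$, and for the way these are glued.

Fix a closed invariant tubular neighborhood $N_X$ of $X^G$ and choose one, $N_Y$, of $Y^G$ with $f(N_Y)\subseteq\op{int}N_X$.
Let $X_0$ and $Y_0$ be the closures of their complements.
For each fixed geodesic, $C(f)$ is obtained by attaching a collar to the corresponding component of $N_X\setminus\op{int}f(N_Y)$.
So these components are products by Proposition \ref{prop:product}.
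It follows that $Y_0$ is $G$-homeomorphic to $X_0$.
The compact manifold $X_0/G$ has only finitely many smooth structures up to isotopy \cite{KS}.
Hence there are finitely many possibilities for the smooth $G$-manifold $Y_0$.

Let $V$ be the normal representation of a geodesic in $X^G$ and let $V'$ be that of its preimage in $Y$.
Both normal bundles are trivial, since their eigenbundles are complex bundles over a circle.
Proposition \ref{prop:product} gives a $G$-homeomorphism $SV'\times S^1\cong SV\times S^1$.
Passing to infinite cyclic covers and adding a point at one end shows that $V'$ and $V$ are $G$-homeomorphic.
Since $G$ has odd order, they are isomorphic \cite{HP,MR}.

Thus $Y$ is obtained from $Y_0$ by attaching a copy of $DV\times S^1$ along each boundary component, where $V$ is the corresponding normal representation of $X$.
For a fixed $Y_0$, the group $\tilde\pi_0\Diff^G(SV\times S^1)$ acts transitively on the pseudoisotopy classes of attaching maps.
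Pseudoisotopic attaching maps give $G$-diffeomorphic manifolds.
So do attaching maps which differ by the trace of a linear loop, because such a trace extends over $DV\times S^1$.

By Lemma \ref{lem:ewing}, equation (\ref{eq:linear}) and our hypothesis, the traces of linear loops form a subgroup of $\mc D$ of rank $\frac{p-1}2$.
By Proposition \ref{prop:lens}, its image in $\tilde\pi_0\Diff^G(SV\times S^1)$ has finite index.
So each $Y_0$ gives only finitely many $Y$.
\end{proof}

\begin{thebibliography}{BHC62}

\bibitem[And87]{An}
M.~T. Anderson.
\newblock Metrics of negative curvature on vector bundles.
\newblock {\em Proc. Amer. Math. Soc.}, 99:357--363, 1987.

\bibitem[AS68]{AS}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators. III.
\newblock {\em Ann. of Math. (2)}, 87:546--604, 1968.

\bibitem[Bel02]{Be}
I.~Belegradek.
\newblock On Mostow rigidity for variable negative curvature.
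\newblock {\em Topology}, 41:341--361, 2002.

\bibitem[BH78]{BrH}
W.~Browder and W.~C. Hsiang.
\newblock Some problems on homotopy theory, manifolds and transformation groups.
\newblock In {\em Proc. Sympos. Pure Math.}, volume 32, part 2, pages 251--267. Amer. Math. Soc., 1978.

\bibitem[BH96]{BlH}
S.~A. Bleiler and C.~D. Hodgson.
\newblock Spherical space forms and Dehn filling.
\newblock {\em Topology}, 35:809--833, 1996.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[BHC62]{BHC}
A.~Borel and Harish-Chandra.
\newblock Arithmetic subgroups of algebraic groups.
\newblock {\em Ann. of Math. (2)}, 75:485--535, 1962.

\bibitem[BO69]{BO}
R.~L. Bishop and B.~O'Neill.
\newblock Manifolds of negative curvature.
\newblock {\em Trans. Amer. Math. Soc.}, 145:1--49, 1969.

\bibitem[BP71]{BP}
W.~Browder and T.~Petrie.
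\newblock Diffeomorphisms of manifolds and semifree actions on homotopy spheres.
\newblock {\em Bull. Amer. Math. Soc.}, 77:160--163, 1971.

\bibitem[BT19]{BT}
M.~Bustamante and B.~Tshishiku.
\newblock Symmetries of exotic negatively curved manifolds.
\newblock arXiv:1901.00815, 2019.

\bibitem[Cer70]{Ce}
J.~Cerf.
\newblock La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 39:5--173, 1970.

\bibitem[Cha74]{Ch}
T.~A. Chapman.
\newblock Topological invariance of Whitehead torsion.
\newblock {\em Amer. J. Math.}, 96:488--497, 1974.

\bibitem[CS23]{CS}
N.~Cavallucci and A.~Sambusetti.
\newblock Finiteness of CAT(0) group actions.
\newblock arXiv:2304.10763, 2023.

\bibitem[Ewi76]{Ea}
J.~Ewing.
\newblock Spheres as fixed point sets.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 27:445--455, 1976.

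\bibitem[Ewi78]{Eb}
J.~Ewing.
\newblock Semifree actions of finite groups on homotopy spheres.
\newblock {\em Trans. Amer. Math. Soc.}, 245:431--442, 1978.

\bibitem[FJ89a]{FJa}
F.~T. Farrell and L.~E. Jones.
\newblock A topological analogue of Mostow's rigidity theorem.
\newblock {\em J. Amer. Math. Soc.}, 2:257--370, 1989.

\bibitem[FJ89b]{FJb}
F.~T. Farrell and L.~E. Jones.
\newblock Negatively curved manifolds with exotic smooth structures.
\newblock {\em J. Amer. Math. Soc.}, 2:899--908, 1989.

\bibitem[FO10]{FOb}
F.~T. Farrell and P.~Ontaneda.
\newblock On the moduli space of negatively curved metrics of a hyperbolic manifold.
\newblock {\em J. Topol.}, 3:561--577, 2010.

\bibitem[Fuk86]{Fu}
K.~Fukaya.
\newblock Theory of convergence for Riemannian orbifolds.
\newblock {\em Japan. J. Math. (N.S.)}, 12:121--160, 1986.

\bibitem[HP82]{HP}
W.~C. Hsiang and W.~Pardon.
\newblock When are topologically equivalent orthogonal transformations linearly equivalent?
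\newblock {\em Invent. Math.}, 68:275--316, 1982.

\bibitem[HW73]{HW}
A.~Hatcher and J.~Wagoner.
\newblock {\em Pseudo-isotopies of compact manifolds}.
\newblock Ast\'erisque 6. Soc. Math. France, 1973.

\bibitem[Igu84]{Ig}
K.~Igusa.
\newblock What happens to Hatcher and Wagoner's formula for $\pi_0C(M)$ when the first Postnikov invariant of $M$ is nontrivial?
\newblock In {\em Lecture Notes in Math.}, volume 1046, pages 104--172. Springer, 1984.

\bibitem[KM63]{KM}
M.~A. Kervaire and J.~W. Milnor.
\newblock Groups of homotopy spheres. I.
\newblock {\em Ann. of Math. (2)}, 77:504--537, 1963.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann.
\newblock {\em Foundational essays on topological manifolds, smoothings, and triangulations}.
\newblock Princeton University Press, 1977.

\bibitem[Kuk86]{Ku}
A.~O. Kuku.
\newblock $K_n$, $SK_n$ of integral group-rings and orders.
\newblock In {\em Contemp. Math.}, volume 55, pages 333--338. Amer. Math. Soc., 1986.

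\bibitem[Lon87]{Lo}
D.~D. Long.
\newblock Immersions and embeddings of totally geodesic surfaces.
\newblock {\em Bull. London Math. Soc.}, 19:481--484, 1987.

\bibitem[Mil66]{Mi}
J.~Milnor.
\newblock Whitehead torsion.
\newblock {\em Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem[MR88]{MR}
I.~Madsen and M.~Rothenberg.
\newblock On the classification of $G$-spheres. I. Equivariant transversality.
\newblock {\em Acta Math.}, 160:65--104, 1988.

\bibitem[Nov65]{No}
S.~P. Novikov.
\newblock Topological invariance of rational classes of Pontrjagin.
\newblock {\em Dokl. Akad. Nauk SSSR}, 163:298--300, 1965.

\bibitem[Sch79]{Sc}
R.~Schultz.
\newblock Spherelike $G$-manifolds with exotic equivariant tangent bundles.
\newblock In {\em Studies in algebraic topology}, pages 1--38. Academic Press, 1979.

\bibitem[Sha69]{Sh}
J.~L. Shaneson.
\newblock Wall's surgery obstruction groups for $G\times\Z$.
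\newblock {\em Ann. of Math. (2)}, 90:296--334, 1969.

\bibitem[Wal99]{Wall}
C.~T.~C. Wall.
\newblock {\em Surgery on compact manifolds}.
\newblock Amer. Math. Soc., second edition, 1999.

\bibitem[Wan23]{Wa}
O.~H. Wang.
\newblock Chern class obstructions to smooth equivariant rigidity.
\newblock arXiv:2310.09363, 2023.

\bibitem[Wan25]{Wb}
O.~H. Wang.
\newblock The Whitehead group and stably trivial $G$-smoothings.
\newblock arXiv:2505.00646, 2025.

\end{thebibliography}
\end{document}
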